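# Criterion and exact laws for coherent stochastic resonance between two absorbing boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent stochastic resonance is studied for diffusion between two absorbing boundaries, with a periodic signal of arbitrary shape and amplitude. A comparison inequality for time-dependent biases is proved. It shows that a signal with one hump per half-cycle resonates at every length of the medium if it starts below its peak, and at no length otherwise. For analytic signals of any shape, a necessary and sufficient condition for resonance in long media is obtained. For the sinusoid the resonant frequency is unique at large length $\Lambda$, satisfies $\omega^*\Lambda\to3.378\ldots$, and does not minimize the variance. The long-time decay rate is proved to be monotone in the frequency for every signal and length.

## I. INTRODUCTION

The separation of large DNA molecules by pulsed fields [1,2] raised the question of how a periodic force changes the time that a diffusing particle spends in a finite medium. The simplest model is Brownian motion between two traps under a uniform oscillating bias. Even there, no closed expression for the mean first passage time (MFPT) is known.

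Fletcher, Havlin and Weiss [3] treated a lattice version numerically and the continuum problem perturbatively in the amplitude. They found a minimum of the MFPT at a finite frequency, now called coherent stochastic resonance (CSR). The effect was later reported for a telegraph signal [4]. Porrà [5] found that it is absent in that case and attributed it to the low-frequency behavior.

Dhara and Mukhopadhyay [6] replaced the sinusoid by a staircase and summed the resulting eigenfunction series numerically. They observed CSR for two and three steps, but not for one. For dimensionless lengths $\Lambda\le50$ they fitted the resonant frequency by $2/\Lambda$ and the minimal MFPT by $0.82\Lambda-0.14$. They also expected the minima of the mean and the variance to coincide as the staircase approaches a sinusoid. Scaling forms of the first passage density were fitted in [7]. These calculations do not establish which signals resonate, or whether the fitted laws persist.

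The related rigorous results cover other situations. A larger *constant* bias shortens the exit time from a symmetric interval stochastically [8,9], as also follows from Anderson's theorem [10]. Geng and Markowsky [9] remark that this does not extend to general time-dependent drifts. The long-time decay rate is known to be nondecreasing in the frequency for a periodic absorption rate without drift [11], and for walls oscillating with a fixed excursion [12]. Neither result applies to a force of fixed amplitude.

In this paper the signal is neither approximated nor assumed weak. In Sec. II we derive a comparison inequality for time-dependent biases, an expansion for long media with controlled remainders, and an inequality for the decay rate. The results are given in Sec. III. The first subsection determines which signals resonate. The second locates the resonance and gives the exact laws that replace the fits of [6] in long media. The third treats the variance and the decay rate around the resonance. Section IV contains concluding remarks.

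## II. DERIVATION OF THE BASIC RELATIONS

A particle with diffusion constant $D$ starts at the midpoint of a segment of length $L$ and is driven by the bias $Af(\Omega t)$. As in [6], we measure length in units of $D/A$ and time in units of $D/A^2$, so that $\Lambda=AL/D$ and $\omega=D\Omega/A^2$. The position is then

$$X_t=B_t+\int_0^t b(t')\,dt',\qquad b(t)=f(\omega t),\tag{1}$$

where $B$ is Brownian motion with $\langle B_t^2\rangle=2t$. The boundaries are at $\pm a$, with $a=\Lambda/2$.

The signal $f$ is $2\pi$-periodic, has zero mean and bounded variation over a period, and is not zero almost everywhere. We define

$$s=f(0+),\qquad F(\varphi)=\int_0^\varphi f,\qquad m=\sup_{\varphi>0}\frac{|F(\varphi)|}{\varphi}.\tag{2}$$

By reflection we may take $s\ge0$. Since $F$ is bounded, $|F|/\varphi$ extends continuously to $[0,\infty]$, with end values $s$ and $0$. Hence $m\ge s$ and $m>0$. A point of $[0,\infty]$ where the value $m$ is attained will be called an *optimal phase*.

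Let $\tau$ be the exit time, $\sigma^2$ its variance, $S_b(t)=P(\tau>t)$ the survival probability, and $T(\omega)=\int_0^\infty S_b\,dt$ the MFPT. For the constant biases $s$ and $0$ we write $S_s$ and $S_0$. The corresponding MFPTs are

$$T_s=\frac as\tanh\frac{sa}2,\qquad T_0=\frac{a^2}2.\tag{3}$$

Below, $c$ and $C$ denote positive constants, independent of $a$ and $\omega$, that may change from line to line.

**Elementary bounds.** Anderson's inequality [10] states that translating a symmetric convex set cannot increase its measure under a centered Gaussian law. Hence, for every bias and every starting point, the survival probability is at most

$$S_0(t)\le\frac4\pi e^{-\pi^2t/\Lambda^2}.\tag{4}$$

In particular $\langle\tau^j\rangle\le C_ja^{2j}$. Under a constant bias $s>0$, the mean exit time from any point $x$ is $(\langle X_\tau\rangle-x)/s\le2a/s$. The Markov property therefore gives

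$$\int_t^\infty S_b\le\frac{a^2}2S_b(t),\qquad \int_t^\infty S_s\le\frac{2a}{s}S_s(t).\tag{5}$$

Girsanov's formula reads

$$S_b(t)=\Big\langle\exp\Big(\frac12\int_0^tb\,dB-\frac14\int_0^tb^2\Big);\ \max_{[0,t]}|B|<a\Big\rangle .\tag{6}$$

On this event, integration by parts bounds $|\int b\,dB|$ by $a$ times the sum of $\sup|b|$ and the variation of $b$ on $[0,t]$. For each fixed $\varphi_1$ it follows that

$$\Big|\ln\frac{S_b(t)}{S_s(t)}+\frac1{4\omega}\int_0^{\omega t}(f^2-s^2)\,d\varphi\Big|\le Ca,\qquad \omega t\le\varphi_1 .\tag{7}$$

Girsanov's theorem also shows that $\max_{[0,t]}|X|$ has no atom. Thus $S_b(t)$ is continuous under locally uniform convergence of the displacement $F(\omega t)/\omega$. By (4) and dominated convergence, $T(\omega)$ is continuous, with $T(0+)=T_s$ and $T(\infty)=T_0\ge T_s$.

We say that **CSR occurs** if $T(\omega)<T_s$ for some $\omega>0$. Equivalently, $T$ has a global minimum lying below both of its limiting values. Any minimizing frequency is denoted by $\omega^*$.

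**Comparison of two biases.** We now prove that, for any two bounded measurable biases,

$$\boxed{\;|b_1|\le b_2\ \text{ on }[0,t]\quad\Longrightarrow\quad S_{b_1}(t)\ge S_{b_2}(t).\;}\tag{8}$$

The bias $b_1$ may change sign arbitrarily. The weaker hypothesis $|b_1|\le|b_2|$ would not suffice, as one sees by taking $b_1=1$ and a fast telegraph signal for $b_2$. The proof decomposes densities into indicators of intervals, a device familiar from rearrangement inequalities [13].

Test for absorption only at the times $kt/n$. As $n\to\infty$ through powers of 2, the resulting survival probability decreases to $S_b(t)$. Each time step performs three operations on the density of survivors: a shift by $d=\int b$ over the step, convolution with a centered Gaussian, and truncation to $[-a,a]$.

Let $J(\mu,r)$ be the indicator of $[\mu-r,\mu+r]$. Write $p_1\succeq p_2$ if there is a positive measure $\nu$ on pairs of intervals satisfying

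$$|\mu_1|\le\mu_2,\qquad r_1\ge r_2,\tag{9}$$

such that $p_1\ge\int J(\mu_1,r_1)\,d\nu$ and $p_2=\int J(\mu_2,r_2)\,d\nu$ almost everywhere. This relation implies $\int p_1\ge\int p_2$. We claim that each of the three operations preserves it. They are linear and positive, so it suffices to check a single pair of intervals.

*Shift.* The hypothesis gives $|d_1|\le d_2$, and so $|\mu_1+d_1|\le\mu_2+d_2$.

*Convolution.* A centered Gaussian is a positive mixture of the functions $J(0,l)$, and

$$J(\mu,r)*J(0,l)=\int_{|r-l|}^{r+l}J(\mu,q)\,dq .$$

Pair the radius $q$ in the second system with the radius $q+r_1-r_2$ in the first. The latter lies in $[|r_1-l|,\,r_1+l]$ by the triangle inequality. The new pairs satisfy (9), and the unpaired part of the first density is nonnegative.

*Truncation.* Distinguish whether the interval overhangs neither, one or both boundaries. In all three cases the intersection has a radius and a center given by

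$$r'=\min\Big\{r,\ a,\ \frac{a+r-|\mu|}2\Big\},\qquad |\mu'|=\min\Big\{|\mu|,\ \frac{(a+|\mu|-r)_+}2\Big\},$$

with $\mu'\ge0$ when $\mu\ge0$. It has zero length if $r'\le0$. The first expression is nondecreasing in $r$ and nonincreasing in $|\mu|$, and the second behaves oppositely. So (9) is preserved, and pairs with $r_2'\le0$ can be discarded.

Shift and convolution commute, so both systems may be started from the same centered Gaussian $p$. It is a mixture of centered intervals, so $p\succeq p$. Induction over the steps proves (8).

**Long media.** Introduce the scaled frequency $\kappa=\omega a$, the exit phase $\Phi=\omega\tau$, and $\beta_\varphi=\omega B_{\varphi/\omega}$. Then $\beta$ is a Brownian motion of variance $2\omega\varphi$, and $\Phi$ is the first phase at which $|F+\beta|=\kappa$. Wald's identities give $\langle B_\tau\rangle=0$ and $\langle B_\tau^2\rangle=2T$. Hence

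$$\Big\langle\Big|\frac{|F(\Phi)|}{\kappa}-1\Big|\Big\rangle\le\frac{\langle|B_\tau|\rangle}{a}\le\frac{\sqrt{2T}}a .\tag{10}$$

Consider any sequence of lengths and frequencies with $a\to\infty$ and $T\le(1+o(1))a/m$. By (10), $|F(\Phi)|/\kappa\to1$ in mean. The variable $m\Phi/\kappa$ is at least as large, and its expectation is $mT/a\le1+o(1)$. It therefore also tends to 1 in mean. We can thus choose values $\varphi$ of $\Phi$ with $m\varphi/\kappa\to1$ and $|F(\varphi)|/\varphi\to m$. Along such a sequence, consequently,

$$T\sim a/m,\quad\text{and every limit point of }\kappa/m\text{ in }[0,\infty]\text{ is an optimal phase.}\tag{11}$$

For finer information let $f$ be smooth, that is, $C^\infty$. Call a level $\kappa_0>0$ *regular* if $|F|$ reaches it, and $f(\varphi_0)\ne0$ at the first phase $\varphi_0$ where it does. After a reflection, $F(\varphi_0)=\kappa_0$; the sign of $s$ plays no role here.

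Choose $0<\varphi_-<\varphi_0<\varphi_+$ with $f>0$ and $F>0$ on $[\varphi_-,\varphi_+]$, and let $\Psi$ be the inverse of $F$ on that interval. Choose $0<\delta<\kappa_0/2$ such that $|F|\le\kappa_0-2\delta$ on $[0,\varphi_-]$ and $F(\varphi_+)\ge\kappa_0+2\delta$. The following estimates are uniform for $|\kappa-\kappa_0|\le\delta$.

Let $\mathcal A$ be the event $\max_{[0,\varphi_+]}|\beta|<\delta$. On $\mathcal A$ the particle leaves through $+a$, at a phase in $[\varphi_-,\varphi_+]$, and $\Phi=\Psi(\kappa-\beta_\Phi)$. The complement of $\mathcal A$ has probability $O(e^{-ca})$. By (4) and the Cauchy–Schwarz inequality, it contributes $O(e^{-ca})$ to every moment of $\Phi$.

We use a regular weak-noise expansion of the backward equation (cf. [14]). For a polynomial $g$ define

$$U_0(z,\varphi)=g(\Psi(z)),\qquad U_n(z,\varphi)=\int_\varphi^{\Psi(z)}\partial_z^2U_{n-1}(z,\varphi')\,d\varphi' .$$

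The sum $U=\sum_{n=0}^N\omega^nU_n$ satisfies $(\partial_\varphi+\omega\partial_z^2)U=\omega^{N+1}\partial_z^2U_N$, and it equals $g(\varphi)$ on the curve $\varphi=\Psi(z)$.

Apply Itô's formula to $U(\kappa-\beta_\varphi,\varphi)$, stopped at the earliest of $\Phi$, $\varphi_+$, and the first phase with $|\beta|=\delta$. The stopped value is bounded and equals $g(\Phi)$ on $\mathcal A$. Therefore

$$\langle g(\Phi)\rangle=\sum_{n=0}^N\omega^nU_n(\kappa,0)+O(\omega^{N+1}),\qquad U_1(\kappa,0)=\Psi\,(g\circ\Psi)''.$$

The choices $g=\varphi$ and $g=\varphi^2$ give

$$T=a\frac{\Psi(\kappa)}\kappa+\Psi(\kappa)\Psi''(\kappa)+\sum_{n=2}^N\frac{G_n(\kappa)}{a^{n-1}}+O(a^{-N}),\tag{12}$$

$$\sigma^2=\frac{2a}\kappa\Psi(\kappa)\Psi'(\kappa)^2+O(1),\tag{13}$$

with smooth coefficients $G_n$.

Equation (12) may be differentiated twice in $\kappa$. To see this, let $\ell=\frac12\int_0^t b\,dX-\frac14\int_0^t b^2$. By (6), $\partial_\omega^3S_b(t)$ is the average over surviving paths of $\ell'''+3\ell'\ell''+\ell'^3$, where primes denote $\omega$-derivatives at fixed path. These derivatives are Gaussian, with means and variances bounded by powers of $1+t$, uniformly in $\omega$.

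Cauchy–Schwarz and (4) then give $\partial_\kappa^3T=O(a^M)$ for a fixed $M\ge1$. The remainder $E_N$ in (12) obeys the same bound. In the supremum norm, Taylor's formula gives

$$\|E_N^{(j)}\|\le C\big(h^{-j}\|E_N\|+h^{3-j}\|E_N'''\|\big),\qquad j=1,2,$$

for all small $h>0$. With $h=a^{-N/3}$, both derivatives are $O(a^{M-N/3})$. Since $N$ is arbitrary, the claim follows.

**The long-time decay rate.** Let $\lambda(\omega)=-\lim_{t\to\infty}t^{-1}\ln S_b(t)$, at any fixed length. For smooth $f$, this is the simple principal eigenvalue of the adjoint pair of Dirichlet problems

$$\omega u_\varphi=u_{xx}-fu_x+\lambda u,\qquad -\omega v_\varphi=v_{xx}+fv_x+\lambda v .\tag{14}$$

We use the following standard facts [11,15]. The functions $u$ and $v$ are $2\pi$-periodic in $\varphi$, positive inside the medium, and smooth up to the boundaries, where they have simple zeros. The eigenvalue and eigenfunctions are differentiable in $\omega$. The density of survivors is asymptotic to a multiple of $e^{-\lambda t}u(x,\omega t)$.

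Shifts, Gaussian convolutions and truncations preserve log-concavity [16], and so do limits. Hence $u$ is log-concave in $x$. So is $v$, because $v(x,-\varphi)$ solves the first problem for the signal $-f(-\varphi)$.

Put $\rho=uv$, $R=\sqrt\rho$, $w=\frac12\ln(v/u)$ and $V=f+2w_x$. All four are smooth up to the boundaries. Equations (14) become

$$\omega\rho_\varphi+(\rho V)_x=0,\qquad \omega w_\varphi+fw_x+w_x^2+\frac{R_{xx}}R+\lambda=0.\tag{15}$$

We normalize $\int\rho\,dx=1$, write $\mathcal D=\omega\partial_\varphi+V\partial_x$, and denote the average over a period by a bar. For any smooth periodic $h(x,\varphi)$, Eqs. (15) imply

$$\overline{\int\rho\,\mathcal Dh\,dx}=0,\qquad \mathcal Dw_x=-\Big(\frac{R_{xx}}R\Big)_x .\tag{16}$$

Differentiate the first of Eqs. (14) in $\omega$ and integrate against $v$, as in [11]. Using $u=Re^{-w}$ and then (16) with $h=w$, we find

$$\omega\lambda'=\omega\overline{\int vu_\varphi\,dx}=-\omega\overline{\int\rho w_\varphi\,dx}=\overline{\int\rho Vw_x\,dx}.\tag{17}$$

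To determine the sign, we map $\rho$ monotonically onto the field-free profile $\rho_0(x)=a^{-1}\cos^2(\pi x/2a)$, in the spirit of displacement convexity [17]. Define $y(x,\varphi)$ by

$$\int_{-a}^y\rho_0=\int_{-a}^x\rho,$$

and put $\tilde\rho=\rho_0(y)$. Both densities have double zeros at $\pm a$, so $y$ is smooth up to the boundaries. Moreover $y(\pm a)=\pm a$ and $y_x=\rho/\tilde\rho$. The first of Eqs. (15) gives $\mathcal Dy=0$, and hence $\mathcal D(x-y)=V$.

Define

$$\Pi=R_x^2-RR_{xx}=-\tfrac12\rho(\ln\rho)_{xx}.$$

It is nonnegative by log-concavity, and $\rho(R_{xx}/R)_x=-\Pi_x$. Taking $h=(x-y)w_x$ in (16) turns (17) into

$$\omega\lambda'=-\overline{\int(x-y)\Pi_x\,dx}=\overline{\int\Big(1-\frac\rho{\tilde\rho}\Big)\Pi\,dx}.$$

Since $1-\rho/\tilde\rho\le\tilde\rho/\rho-1$ and $\Pi\ge0$,

$$\omega\lambda'\le-\frac12\overline{\int(\tilde\rho-\rho)(\ln\rho)_{xx}\,dx}=\frac12\overline{\int\frac{(\tilde\rho_x-\rho_x)\rho_x}\rho\,dx}.$$

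The boundary term $(\tilde\rho-\rho)\rho_x/\rho$ vanishes linearly at $\pm a$.

Let $I(\varphi)=\int\rho_x^2/\rho\,dx$. A change of variable gives $\int\tilde\rho_x^2/\rho\,dx=\int\rho_0'^2/\rho_0\,dy=\pi^2/a^2$. Cauchy–Schwarz now yields

$$\boxed{\;\omega\lambda'(\omega)\le-\frac12\,\overline{\sqrt I\,\Big(\sqrt I-\frac\pi a\Big)}\le0 .\;}\tag{18}$$

The last step is Wirtinger's inequality $I=4\int R_x^2\,dx\ge\pi^2/a^2$, in which equality holds only for $\rho=\rho_0$.

## III. RESULTS AND DISCUSSIONS

### A. General criterion for CSR

The following four statements hold.

1. *If $|f|\le s$ throughout, CSR occurs at no length.*
2. *If $f\ge s$ on some interval $(0,\varphi_1)$ and $\int_0^{\varphi_1}(f-s)>0$, CSR occurs at every length.*
3. *If $m>s$, CSR occurs at all sufficiently large lengths.*
4. *If $f$ is real-analytic and $m=s$, CSR is absent at all sufficiently large lengths.*

Statement 1 follows from (8) with $b_2=s$. In fact $S_b(t)\ge S_s(t)$ at all times, so no positive moment of the exit time falls below its zero-frequency value.

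For statement 2, choose $\varphi_0<\varphi_1$ with $\int_0^{\varphi_0}(f^2-s^2)>0$, and put $t_i=\varphi_i/\omega$. By (8), $S_b\le S_s$ on $[0,t_1]$. By (7), $S_b\le S_s/2$ on $[t_0,t_1]$ once $\omega$ is small. Bounding the tail by (5), we obtain

$$T_s-T(\omega)\ge\tfrac12S_s(t_1)\,(t_1-t_0-a^2),$$

which is positive for small $\omega$.

For statement 3, take an optimal phase $\varphi^*$, which now lies in $(0,\infty)$, and fix $0<\kappa<m\varphi^*$. Survival beyond the phase $\varphi^*$ requires $|\beta_{\varphi^*}|>m\varphi^*-\kappa$, which has probability at most $2e^{-ca}$. By (5), $T\le a\varphi^*/\kappa+a^2e^{-ca}$. Since $\kappa$ can be taken arbitrarily close to $m\varphi^*$,

$$\inf_\omega T\le(1+o(1))\,a/m .\tag{19}$$

On the other hand $T_s/a\to1/s>1/m$, with $1/s=\infty$ if $s=0$.

For statement 4 we have $s=m>0$. Analyticity and $F\le s\varphi$ force $0<f<s$ on some interval $(0,\varphi_1]$. With $t_1=\varphi_1/\omega$, Eq. (8) gives $S_b\ge S_s$ on $[0,t_1]$. Equation (7) gives $\ln(S_b/S_s)\ge a(c/\kappa-C)$ on $[t_1/2,t_1]$.

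Hence there is an $\epsilon>0$ such that, for $a\ge1$ and $\kappa\le\epsilon$, we have $S_b\ge2S_s$ on the latter interval and, by (5),

$$T-T_s\ge S_s(t_1)\Big(\frac{t_1}2-\frac{2a}s\Big)>0 .$$

Suppose now that $T<T_s$ along a sequence with $a\to\infty$. Then $\kappa>\epsilon$ and $mT<a$. By (11), along a subsequence $\kappa\to m\varphi_0$, where $\varphi_0\in(0,\infty)$ is an optimal phase. This level is regular, because $|F|<m\varphi_0$ before $\varphi_0$ and $|f(\varphi_0)|=m$.

Reflect so that $F(\varphi_0)>0$. The function $H=m\varphi-F$ is nonnegative, analytic and not identically zero. So $H\ge c(\varphi-\varphi_0)^{2k}$ for some integer $k\ge1$, on a sufficiently short interval $[\varphi_-,\varphi_+]$. Equation (13) gives $\langle(\Phi-\varphi_0)^2;\mathcal A\rangle\ge c\omega$, and Jensen's inequality then gives $\langle H(\Phi)\rangle\ge c\omega^k$. Since $\langle B_\tau\rangle=0$,

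$$mT=\langle X_\tau\rangle+\frac{\langle H(\Phi)\rangle}\omega\ge a-O(e^{-ca})+c\,a^{1-k}>a$$

for large $a$. This contradiction proves statement 4.

Two necessary and sufficient conditions follow. First, call a signal *single-humped* if $f(\varphi+\pi)=-f(\varphi)$ and if, on $(0,\pi)$, it is nonnegative, first nondecreasing and then nonincreasing. Such a signal falls under statement 1 or statement 2. Thus, **at any given length, a single-humped signal produces CSR if and only if it starts below its peak value.**

The telegraph signal therefore never resonates, while the sinusoid and all the multi-step signals of [6] always do. This proves at all amplitudes what was observed in [5,6]. Equation (8) also limits the gain: every signal with $|f|\le1$ has $T\ge(\Lambda/2)\tanh(\Lambda/4)$, the value for a constant unit bias.

Second, **an analytic signal of any shape produces CSR in long media if and only if $m>s$.** In words, some running average of the signal must exceed its initial value in magnitude.

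As an example take $f=\sin(\varphi+\alpha)$ with $0\le\alpha<\pi$. CSR occurs at every length for $\alpha<\pi/2$, and at none for $\alpha=\pi/2$. For $\alpha>\pi/2$, the local minima of $s\varphi-F$ lie at even multiples of $\pi$ and are nonnegative. The interior local minima of $s\varphi+F$ lie at odd multiples of $\pi$, and the lowest equals $\pi\sin\alpha+2\cos\alpha$. In long media the resonance is therefore absent exactly when

$$\frac\pi2\le\alpha\le\pi-\arctan\frac2\pi .\tag{20}$$

### B. Universal laws at resonance

Let $m>s$ and suppose that the optimal phase $\varphi^*$ is unique. Equation (19) allows us to apply (11) at the resonant frequency. As $\Lambda\to\infty$,

$$\omega^*\Lambda\to2m\varphi^*,\qquad \frac{T(\omega^*)}\Lambda\to\frac1{2m}.\tag{21}$$

No smoothness is needed here. The signal enters only through the steepest line from the origin to the graph of $|F|$.

The three-step signal of [6] takes the values $s_1,s_2,1,s_2,s_1$ on successive fifths of the half-cycle, where $s_1=\frac12\sin\frac\pi5$ and $s_2=s_1+\frac12\sin\frac{2\pi}5$. Since $F$ is piecewise linear and $0\le F\le F(\pi)$, it is enough to compare the first five nodes. One finds $\varphi^*=4\pi/5$ and $m=(s_1+2s_2+1)/4$. Hence $\omega^*\Lambda$ tends to approximately $3.560$, and $T(\omega^*)/\Lambda$ to approximately $0.706$. The fitted constants 2 and 0.82 do not persist, even for the signal from which they were obtained.

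Suppose in addition that $f$ is smooth and $f'(\varphi^*)\ne0$. Reflect so that $F(\varphi^*)>0$. Then $f(\varphi^*)=m$, $\gamma=-f'(\varphi^*)$ is positive, and the level $\kappa^*=m\varphi^*$ is regular. At this level

$$\Psi=\varphi^*,\qquad\Psi'=\frac1m,\qquad\Psi''=\frac\gamma{m^3},\qquad\Psi'''=\frac{3\gamma^2}{m^5}-\frac{f''(\varphi^*)}{m^4}.$$

It follows that $(\Psi/\kappa)'=0$ and $(\Psi/\kappa)''=\Psi''/\kappa^*>0$ at $\kappa^*$.

By the twice differentiated form of (12), $T$ is strictly convex in a fixed neighborhood of $\kappa^*$ for large $a$. By (21), all global minimizers lie in that neighborhood. **The resonant frequency is therefore unique for large $\Lambda$.** It solves

$$a(\Psi/\kappa)'+(\Psi\Psi'')'+O(1/a)=0,$$

which gives

$$\omega^*=\frac{2m\varphi^*}\Lambda\Big[1-\frac2\Lambda\Big(\frac1m+\frac{3\gamma\varphi^*}{m^2}-\frac{\varphi^*f''(\varphi^*)}{m\gamma}\Big)+O(\Lambda^{-2})\Big],\tag{22}$$

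$$T(\omega^*)=\frac\Lambda{2m}+\frac{\gamma\varphi^*}{m^3}+O(\Lambda^{-1}).\tag{23}$$

For the sinusoid, $F=1-\cos\varphi$. The ratio $F/\varphi$ is at most $2/\pi$ for $\varphi\ge\pi$. Its only critical point in $(0,\pi)$ is the root of

$$\tan(\varphi^*/2)=\varphi^*,\qquad\varphi^*\approx2.33112 .$$

There $m=\sin\varphi^*\approx0.72461>2/\pi$ and $\gamma=-\cos\varphi^*\approx0.68916$, so all the hypotheses hold. With rounded coefficients,

$$\boxed{\;\omega^*=\frac{3.3783}\Lambda-\frac{94.20}{\Lambda^2}+O(\Lambda^{-3}),\qquad T(\omega^*)=0.6900\,\Lambda+4.222+O(\Lambda^{-1}).\;}\tag{24}$$

In the original units $\Omega^*\to3.378\,A/L$ as $D\to0$. The first relative correction to the frequency is about $-28/\Lambda$. It is not small for $\Lambda\le50$, so (24) does not conflict with the data of [6] in that range.

### C. Variance and decay rate around the resonant point

For the sinusoid every level $0<\kappa<2$ is regular. Write $\omega\Lambda=2(1-\cos\varphi)$ with $0<\varphi<\pi$. Equations (12) and (13) give, locally uniformly in $\varphi$,

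$$\frac T\Lambda\to\frac\varphi{2(1-\cos\varphi)},\qquad\frac{\sigma^2}\Lambda\to\frac\varphi{(1-\cos\varphi)\sin^2\varphi}.\tag{25}$$

The exit phase concentrates at $\varphi$, with a standard deviation of order $\Lambda^{-1/2}$.

The frequency $2/\Lambda$ corresponds to $\varphi=\pi/2$. This agrees with the peak near a quarter of a cycle reported in [6,7]. At that frequency $\sigma^2/\Lambda\to\pi/2\approx1.571$, whereas at the true resonance $\sigma^2/\Lambda\to m^{-3}\approx2.628$. Thus **in long media the resonant frequency of the sinusoid does not minimize the variance**, contrary to the expectation in [6].

The long-time decay rate shows no resonance at all. **At every length, $\lambda(\omega)$ is strictly decreasing for every smooth signal, and nonincreasing for every signal of bounded variation.**

For smooth $f$, Eq. (18) gives $\lambda'\le0$. Equality would force $\rho=\rho_0$ at all phases. The first of Eqs. (15) would then give $V=0$, that is, $w_x=-f/2$. Since $R_{xx}/R$ would be constant, the second of Eqs. (16) would give $f'=0$, which is excluded.

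For general $f$, Girsanov's formula and Hölder's inequality give, for any two biases and any $q>1$,

$$S_{b_1}(t)\le S_{b_2}(t)^{1-1/q}\exp\Big[\frac{q-1}4\int_0^t(b_1-b_2)^2\Big].$$

Apply this in both directions to $f$ and a smooth approximation of it. Let $t\to\infty$, then let the approximation converge in mean square, and finally let $q\to\infty$. This shows that $\lambda$ exists and is the limit of the rates of the smooth signals. It is therefore nonincreasing.

The direction of monotonicity is opposite to that in [11,12]. Raising the frequency never speeds up the long-time decay, so the minimum of the MFPT is a transient effect.

## IV. CONCLUDING REMARKS

We have determined, at every amplitude, which single-humped signals produce CSR, and, in long media, which analytic signals do. The position and depth of the resonance in long media follow from the largest running average of the signal. For the sinusoid they are given by (24).

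The proof of (8) uses only that the initial density is a mixture of centered intervals. Inequality (8) and statements 1 and 2 therefore hold, with the same proofs, for any even initial density that is nonincreasing in $|x|$. Here $T_s$ is replaced by the corresponding constant-bias MFPT. This includes the uniform initial distribution considered in [3].

CSR has been defined through the global minimum of the MFPT, and secondary local extrema are not excluded. In particular, for the telegraph signal we have proved $T(\omega)\ge T(0+)$ at all frequencies and lengths, but not that $T$ is monotone. The uniqueness of the sinusoidal resonance at moderate lengths also remains open.
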